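\documentclass[leqno,letterpaper]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\def\qed{\hfill$\Box$\medskip}
\newenvironment{proof}{\noindent{\bf Proof.}}{\qed}
\def\R{{\mathbb R}}
\def\B{{\cal B}}

\title{On distinct distances in three-space for sets with few collinear points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $n$ points in $\R^3$, no three on a line, determine at least
$n^{11/15}/\log^{O(1)}n=\Omega(n^{.7333})$ distinct distances, even from a
single point. This exceeds the order $n^{2/3}$, which is optimal for
unrestricted sets. If at most $j$ points are collinear, the bound is
$n^{11/15}j^{-2/5}/\log^{O(1)}n$. Consequently, in every set with
$O(n^{2/3})$ distinct distances, half of the points lie on lines that contain
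$n^{1/6-o(1)}$ points of the set.
\end{abstract}

\section{Introduction\label{sec:intro}}

In 1946, Erd\H os~\cite{E46} asked how few distinct distances $n$ points in
$\R^d$ can determine, and proposed the integer grid as the extremal example.
The order of magnitude is now almost completely understood. Guth and
Katz~\cite{GK} proved the lower bound $\Omega(n/\log n)$ in the plane. In
three-space, after work of Aronov, Pach, Sharir, and Tardos~\cite{APST}, of
Solymosi and Vu~\cite{SV}, and, for homogeneous sets, of Solymosi and
T\'oth~\cite{ST06}, the bound $n^{2/3-o(1)}$ was established by Tidor, Yu, and
Zakharov~\cite{TYZ}. A preprint of OpenAI~\cite{OAI} gives the optimal bound
$\Omega(n^{2/d})$ for every $d\geq 3$.

These results do not say what the extremal sets look like. Erd\H os expected
them to resemble a lattice, and in particular to have many collinear
points~\cite{E86}. The first test of this expectation is a set with no three
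points on a line. In the plane, Szemer\'edi showed that such a set has a point
with at least $(n-1)/3$ distinct distances to the others. Erd\H os~\cite{E75}
reported this result and asked whether a linear bound also holds in $\R^3$.
Szemer\'edi's argument counts the points on perpendicular bisectors, so it
extends to space when no four points are coplanar. If only collinear triples
are forbidden, then a bisector plane may contain many points and the argument
fails. We know of no published lower bound for this problem beyond the general
bound $\Omega(n^{2/3})$.

We gain a power of $n$ over the general bound, and we do so for the distances
measured from a single point.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Let
$2\leq j\leq n$, and let $P$ be a set of $n$ points in $\R^3$ with at most $j$
points on any line. Then more than half of the points of $P$ each have at least
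$$c\,n^{\frac{11}{15}}\,j^{-\frac{2}{5}}\,\log^{-C}n$$
distinct distances to the other points of $P$. In particular, $n$ points in
$\R^3$ with no three on a line determine $\Omega(n^{.7333})$ distinct distances.
\end{theorem}

Nothing is assumed about the spacing of the points, or about the number of
points on a plane, circle, or sphere. Read in the other direction,
Theorem~\ref{thm:main} gives structural information on the sets with few
distances.

\begin{theorem}\label{thm:lines}
There are absolute constants $c,C>0$ with the following property. If a set $P$
of $n\geq 4$ points in $\R^3$ determines at most $Kn^{2/3}$ distinct distances,
then at least half of the points of $P$ lie on lines that contain at least
$$c\,n^{\frac16}\,K^{-\frac52}\,\log^{-C}n$$
points of $P$.
\end{theorem}

Both theorems fall short of what one expects. Erd\H os's question asks for the
exponent $1$ in place of $11/15$, and the grid suggests $1/3$ in place of $1/6$.
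For $j=O(n^{1/3})$, the best one can hope for in Theorem~\ref{thm:main} is the
order $n/j$. Indeed, for a prime $p\equiv 3\pmod 4$ and any $i$, the $p^2$ grid
points $(x,y,(x^2+y^2+i)\bmod p)$, $0\leq x,y<p$, contain no collinear
triple~\cite{PW}, and a union of $\lfloor j/2\rfloor$ such sets has $O(p^2)$
distances. We also do not obtain the conjectured exponent $2/3$ for the
distances from a single point of an unrestricted set.

The proof starts from the scheme of Solymosi and T\'oth~\cite{ST06}. We group
the points on each sphere into nearby triples, which forces the bisector planes
to contain many points, and then show that many different bisector planes pass
through each center. We also use the observation, from their planar
paper~\cite{ST01}, that the three bisectors of a triangle determine the lines
joining its circumcenter to its vertices. The new step is the way the bisector
planes are counted. The three bisector planes of a triangle share a line, so by
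the Szemer\'edi--Trotter Theorem, $b$ planes through a center typically account
for only about $b^2$ triples, rather than $b^3$. Triangles with the same three
bisector planes have coplanar corresponding vertices. This produces a second
family of rich planes, and we bound it by considering all centers on one
bisector plane simultaneously.

Section~\ref{sec:inc} collects the bounds on rich planes and two combinatorial
tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and
Theorem~\ref{thm:lines} in Section~\ref{sec:lines}.

\section{Rich planes in sets with few collinear points\label{sec:inc}}

A plane is {\em $m$-rich} for a point set if it contains at least $m$ of its
points. We need two known incidence bounds.

\begin{theorem}[Szemer\'edi \& Trotter~\cite{SzT}]\label{thm:ST}
For $b$ lines in the real projective plane and $k\geq 2$, the number of points
lying on at least $k$ of the lines is $O(b^2/k^3+b/k)$.\qed
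\end{theorem}

We apply it to planes and lines through a fixed point of $\R^3$, which are the
lines and points of a projective plane.

\begin{theorem}[Guth \& Katz~{\cite[Theorem~4.5]{GK}}]\label{thm:GK}
Consider $L$ lines in $\R^3$, at most $\sigma$ of them in any plane. For
$k\geq 3$, the number of points lying on at least $k$ of the lines is
$$O\left(\frac{L^{3/2}}{k^2}+\frac{L\sigma}{k^3}+\frac{L}{k}\right).$$\qed
\end{theorem}

\begin{coro}\label{cor:GK}
Consider $L$ lines in $\R^3$, at most $\sigma$ of them through any point of
projective three-space. For $k\geq3$, the number of planes containing at least
$k$ of the lines obeys the bound of Theorem~\ref{thm:GK}.
\end{coro}

\begin{proof}
A projective duality exchanges points and planes, maps lines to lines, and
reverses containment. Apply Theorem~\ref{thm:GK} to the dual lines in a generic
affine chart.
\end{proof}

For $j=2$, the next lemma is essentially a bound of Edelsbrunner, Guibas, and
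Sharir~\cite{EGS}. We include a proof because we need the dependence on $j$.

\begin{lemma}\label{lem:rich}
Let $A$ be a set of $N$ points in $\R^3$ with at most $j\geq 2$ on any line. For
$m\geq 4j$, the number of $m$-rich planes is
$$O\left(\frac{j^2N^3}{m^5}+\frac{N}{m}\right).$$
\end{lemma}

\begin{proof}
We may assume $m\leq N$. Every $m$-rich plane is spanned by points of $A$, so
there are finitely many, and we may assume that none is vertical. By duality,
$A$ becomes a set of $N$ planes, at most $j$ of which contain any given line.
The $m$-rich planes become a set $X$ of points, each on at least $m$ of these
planes.

Put $r=\max(1,8jN/m^2)$, and note that $r\leq 2N/m\leq N$. By the cutting
lemma~\cite{CF}, space can be covered by $O(r^3)$ relatively open, possibly
unbounded, simplices of dimensions $0,1,2,3$, each crossed by at most $N/r$ of
the planes. Here a plane {\em crosses} a simplex if it meets it without
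containing it.

Consider a simplex of positive dimension that contains $y\geq 1$ points of $X$.
At most $j$ planes contain the simplex. So for each of the $y$ points we can
select $k=\lceil m/2\rceil$ crossing planes through it. Two points have at most
$j$ planes in common, and the Cauchy--Schwarz inequality gives
$$(yk)^2\leq \frac{N}{r}\,(yk+y^2j).$$
Since $jN/r\leq m^2/8\leq k^2/2$, we get $y\leq 4N/(rm)$. A simplex of dimension
zero contains at most one point. Therefore
$|X|=O(r^3+r^2N/m)=O(r^2N/m)$, which is the claimed bound.
\end{proof}

For homogeneous sets, nearby triples can be found by subdividing a cube. For
arbitrary sets we use the packing lemma instead; see~\cite{H} and
\cite[Lemma~5.14]{M}.

\begin{theorem}[Haussler]\label{thm:pack}
Let $\cal S$ be a family of subsets of a set of size at most $M$. Suppose that
the members of $\cal S$ have $O(x^3)$ different intersections with any
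$x$-element set, $x\geq 1$. Then for $s\geq1$, any subfamily whose pairwise
symmetric differences all have more than $M/s$ elements has $O(s^3)$
members.\qed
\end{theorem}

The last tool is a standard combination of pigeonholing and pruning. A {\em
fiber} of a map is a nonempty preimage of a single value.

\begin{lemma}\label{lem:reg}
Let $f_1,\ldots,f_q$ be maps on a finite nonempty set $Q_0$, and put
$\Lambda=(1+\log_2|Q_0|)^q$. There are a subset $Q\subseteq Q_0$ with
$|Q|\geq |Q_0|/(2\Lambda)$ and numbers $x_1,\ldots,x_q$ such that every fiber of
the restriction of $f_i$ to $Q$ has between $x_i/(2q\Lambda)$ and $2x_i$
elements.
\end{lemma}

\begin{proof}
There are powers of two $x_1,\ldots,x_q$ and a set of at least $|Q_0|/\Lambda$
elements whose $f_i$-fibers in $Q_0$ have size in $[x_i,2x_i)$ for every $i$. On
this set, $f_i$ takes at most $|Q_0|/x_i$ values. As long as some $f_i$ has a
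fiber with fewer than $x_i/(2q\Lambda)$ remaining elements, delete that fiber.
Each fiber is deleted at most once, so at most $|Q_0|/(2\Lambda)$ elements are
lost.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}\label{sec:proof}}

We may assume that $n$ is large. We write $X\lesssim Y$ if
$X=O(Y\log^{C}n)$, where $C$ and the implied constant are absolute, and
$X\approx Y$ if $X\lesssim Y\lesssim X$.

Let $t$ be the smallest integer such that at least $n/2$ points of $P$ have at
most $t$ distinct distances to $P$, counting the distance $0$. Call these points
{\em centers}. More than half of the points have at least $t-1\geq t/2$ nonzero
distances, so it is enough to prove that
\begin{equation}\label{eq:goal}
\frac nt\lesssim n^{4/15}j^{2/5}.
\end{equation}
If three centers are not collinear, then the distances to them determine a point
up to two choices, and $n\leq 2t^3$. If all centers are collinear, then
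$t\geq n/4$, and again $n\leq 2t^3$. Put
$$s=\gamma\sqrt{n/t},$$
where $0<\gamma\leq 1/2$ is a small constant chosen below. Then $s\leq t$. We
may assume $s\geq 1$, since otherwise (\ref{eq:goal}) holds.

\medskip

{\bf Nearby triples.} For a center $c$ and $a\in P$, let
$\rho_c(a)\in\{1,\ldots,t\}$ be the rank of $|a-c|$ among the distinct distances
from $c$. Let $\B$ consist of the closed balls around each center whose radii
are these distances, so that $|\B|\leq nt$. Associate with $a\in P$ the set of
balls of $\B$ containing it. The symmetric difference of the sets of $a$ and
$a'$ has size
$$\delta(a,a')=\sum_c|\rho_c(a)-\rho_c(a')|.$$
Any $x$ balls in $\R^3$ give rise to $O(x^3)$ membership patterns. By
Theorem~\ref{thm:pack}, a maximal set $Z\subseteq P$ whose pairwise
$\delta$-distances exceed $nt/s$ has $O(s^3)$ elements. Assign to every $a\in P$
a point $z(a)\in Z$ with $\delta(a,z(a))\leq nt/s$. Subdivide the classes of
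this assignment into {\em cells} of at most $\lceil n/s^3\rceil$ points each,
using $O(s^3)$ cells in total. At most $n^2/s^3$ ordered pairs of distinct
points lie in a common cell.

Call a pair $(c,a)$ {\em good} if $|\rho_c(a)-\rho_c(z(a))|\leq 4t/s$. For each
$a$, this fails for at most $n/4$ centers, so there are at least $n^2/4$ good
pairs. Group the good pairs according to $c$, the cell of $a$, and $\rho_c(a)$.
For a given center and cell, at most $8t/s+1\leq 9t/s$ ranks occur. The number
of groups is therefore $O(nts^2)=O(\gamma^2n^2)$, and we choose $\gamma$ so that
it is at most $n^2/16$. Split each group into triples, discarding at most two of
its members. We obtain a set $Q_0$ of at least $n^2/24$ quadruples
$(c,a_1,a_2,a_3)$ such that
\begin{itemize}
\item[(i)] $a_1,a_2,a_3$ are distinct points of one cell, equidistant from $c$;
\item[(ii)] the triples $\{a_1,a_2,a_3\}$ of different quadruples with the same
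center are disjoint.
\end{itemize}

\medskip

{\bf Axes, bisectors, and meridians.} Consider a quadruple of $Q_0$, and read
indices modulo $3$. The points $a_1,a_2,a_3$ lie on a sphere, so they are not
collinear. The points equidistant from all three form a line $\ell$, the {\em
axis}. It passes through $c$ and misses $a_1,a_2,a_3$. Let $\beta_i$ be the {\em
bisector} plane of the segment $a_ia_{i+1}$, and let the {\em meridian}
$\varphi_i$ be the plane spanned by $\ell$ and $a_i$. The three bisectors are
distinct and contain $\ell$. Since $a_i\notin\beta_i$, we have
\begin{equation}\label{eq:axis}
\beta_i\cap\varphi_i=\ell\ni c.
\end{equation}

The ordered triple $(\beta_1,\beta_2,\beta_3)$ determines all three meridians.
To see this, let $\alpha_i$ be the angular coordinate of $a_i$ around $\ell$.
Planes through $\ell$ correspond to angles modulo $\pi$. The plane $\beta_i$ has
angle $\theta_i=(\alpha_i+\alpha_{i+1})/2$, and $\varphi_i$ has angle
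\begin{equation}\label{eq:angle}
\alpha_i\equiv\theta_i-\theta_{i+1}+\theta_{i+2}\pmod\pi.
\end{equation}

Apply Lemma~\ref{lem:reg} to the $18$ maps that send a quadruple to
$$c,\qquad \ell,\qquad (c,\ell),$$
and, for $i=1,2,3$, to
$$(a_i,a_{i+1}),\qquad \beta_i,\qquad (c,\beta_i),\qquad (c,\ell,\beta_i),
\qquad (c,\beta_i,\varphi_i).$$
We get $Q\subseteq Q_0$ with $|Q|\approx n^2$. From now on, we consider only
objects that occur in quadruples of $Q$. All fibers of any one of the maps have
the same size up to $\approx$. By (ii), a center occurs in at most $n$
quadruples, so $\approx n$ centers occur, each in $\approx n$ quadruples. Taking
fiber sizes and their ratios, we obtain numbers
$\lambda,\nu,m_i,w_i,b_i,u_i,h_i\gtrsim1$ such that
\begin{itemize}
\item each center occurs with $\approx\lambda$ axes, and each axis with
$\approx\nu$ centers;
\item each pair $(a_i,a_{i+1})$ occurs in $\approx m_i$ quadruples;
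\item each center occurs with $\approx b_i$ planes $\beta_i$, and each plane
$\beta_i$ with $\approx w_i$ centers;
\item each pair $(c,\ell)$ occurs with $\approx u_i$ planes $\beta_i$;
\item each triple $(c,\beta_i,\varphi_i)$ occurs in $\approx h_i$ quadruples.
\end{itemize}
In particular, there are $\approx nb_i/w_i$ planes $\beta_i$, and each occurs in
$\approx nw_i/b_i$ quadruples.

The centers of an axis are collinear, so $\nu\lesssim j$. At most $n^2/s^3$ pairs
$(a_i,a_{i+1})$ occur. By (ii), the quadruples containing one such pair have
different centers, and they all have the same plane $\beta_i$. Hence
\begin{equation}\label{eq:mw}
s^3\lesssim m_i\lesssim w_i\lesssim n\qquad (i=1,2,3).
\end{equation}
Thus (\ref{eq:goal}) follows if, for some $i$,
\begin{equation}\label{eq:goal2}
m_i\lesssim n^{2/5}j^{3/5}.
\end{equation}
As $j\leq n$, this holds if some $m_i\lesssim j$. We may therefore assume that
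\begin{equation}\label{eq:large}
m_i\geq j\log^{C_0}n\qquad(i=1,2,3),
\end{equation}
where $C_0$ is a sufficiently large absolute constant.

\medskip

{\bf The triples of bisectors at one center.} Let
$$U=\max\{b_1,b_2,b_3,u_1^2,u_2^2,u_3^2\}.$$
After a cyclic shift of the indices, we may assume that $U=b_1$ or $U=u_1^2$. We
drop the index $1$ from $m_1,w_1,b_1,u_1,h_1$. We claim that
\begin{equation}\label{eq:h}
h\gtrsim \frac{n}{bU}
\end{equation}
and
\begin{equation}\label{eq:U}
U\lesssim 1+\frac{j^2n^2}{w^4}.
\end{equation}

A fixed center $c$ occurs with $\approx n/h$ pairs $(\beta_1,\varphi_1)$. It
occurs with $\lesssim\lambda u_1u_2u_3$ triples $(\beta_1,\beta_2,\beta_3)$, and
by (\ref{eq:angle}) each triple determines the pair. So for (\ref{eq:h}) it is
enough to show that
\begin{equation}\label{eq:triples}
\lambda u_1u_2u_3\lesssim bU.
\end{equation}

\smallskip

{\bf Case $U=b$.} Let $v=\max(u_1,u_2,u_3)$, so that $v^2\leq b$. The center $c$
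occurs with $\lesssim b$ bisectors altogether. Each of its axes lies in at least
three of them, and in $\gtrsim v$ of them. Theorem~\ref{thm:ST} gives
$$\lambda\lesssim \frac{b^2}{v^3}+\frac bv\lesssim\frac{b^2}{v^3},$$
which implies (\ref{eq:triples}).

Each of the $\approx nb/w$ planes $\beta_1$ contains $\gtrsim w$ points of $P$.
By (\ref{eq:mw}) and (\ref{eq:large}), Lemma~\ref{lem:rich} applies, and
$$\frac{nb}{w}\lesssim \frac{j^2n^3}{w^5}+\frac nw.$$
This is (\ref{eq:U}).

\smallskip

{\bf Case $U=u^2$.} Here $u_i\leq u$ and $b_i\leq u^2$ for all $i$. We first show
that
\begin{equation}\label{eq:lambda}
\lambda\lesssim b/u.
\end{equation}
If every axis of $c$ occurs with $c$ and at least two planes $\beta_1$, then
Theorem~\ref{thm:ST} gives $\lambda\lesssim b^2/u^3+b/u\lesssim b/u$. Otherwise
$u\lesssim1$. Since $\beta_1$ and $\beta_2$ determine the axis, we then have
$\lambda\lesssim b_1b_2\leq u^4\lesssim 1\lesssim b/u$. This proves
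(\ref{eq:lambda}), and (\ref{eq:triples}) follows.

For (\ref{eq:U}), we apply Corollary~\ref{cor:GK} to the set of all axes. Their
number is
$$L\approx \frac{n\lambda}{\nu}\lesssim\frac{nb}{u\nu}.$$
Let $o$ be a point of projective space. A center different from $o$ lies on only
one line through $o$, and $o$ itself is the center of at most $n$ quadruples. So
at most $2n$ pairs $(c,\ell)$ have $o\in\ell$, and $\lesssim n/\nu$ axes pass
through $o$.

A plane $\beta_1$ occurs with $\gtrsim w$ centers. Each of them occurs with an
axis contained in $\beta_1$, and one axis serves $\lesssim\nu$ centers. Hence
$\beta_1$ contains $\gtrsim w/\nu$ axes. By (\ref{eq:mw}), (\ref{eq:large}), and
$\nu\lesssim j$, it contains at least three. Corollary~\ref{cor:GK} now gives
$$\frac{nb}{w}\lesssim
\left(\frac{nb}{u\nu}\right)^{3/2}\frac{\nu^2}{w^2}
+\frac{nb}{u\nu}\cdot\frac n\nu\cdot\frac{\nu^3}{w^3}
+\frac{nb}{u\nu}\cdot\frac{\nu}{w}.$$
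After dividing by $nb/w$ and using $b\leq u^2$ and $\nu\lesssim j$, we obtain
$$1\lesssim\left(\frac{jn}{uw^2}\right)^{1/2}+\frac{jn}{uw^2}+\frac1u.$$
Thus $u\lesssim 1+jn/w^2$, which is (\ref{eq:U}).

\medskip

{\bf The meridians of one bisector.} Inequality (\ref{eq:h}) says that the
meridians are rich. We now bound $h$ from above. Fix a plane $\beta$ that occurs
as $\beta_1$, and let $Q_\beta$ be the set of the $\approx nw/b$ quadruples with
$\beta_1=\beta$. Let $A$ be the set of their points $a_1$. In these quadruples,
$a_2$ is the mirror image of $a_1$ in $\beta$. Each pair $(a_1,a_2)$ that occurs
in $Q_\beta$ occurs there $\approx m$ times, so
$$|A|\approx\frac{nw}{bm}.$$

The quadruples of $Q_\beta$ give $\approx nw/(bh)$ pairs $(c,\varphi_1)$. For
each such pair, the corresponding $\approx h$ quadruples have distinct points
$a_1$ by (ii), and so $\varphi_1$ contains $\gtrsim h$ points of $A$. By
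(\ref{eq:axis}), the centers paired with a given plane $\varphi_1$ lie on the
line $\beta\cap\varphi_1$, so there are at most $j$ of them. We have found
$$\gtrsim\frac{nw}{jbh}\approx\frac mj\cdot\frac{|A|}{h}$$
distinct planes, each containing $\gtrsim h$ points of $A$.

If one of these planes contains fewer than $4j$ points of $A$, then
$h\lesssim j$. Otherwise Lemma~\ref{lem:rich}, applied to $A$, gives
$$\frac mj\cdot\frac{|A|}{h}\lesssim\frac{j^2|A|^3}{h^5}+\frac{|A|}{h}.$$
By (\ref{eq:large}), the last term can be absorbed in the left side. We conclude
that
$$h\lesssim j\qquad\mbox{or}\qquad
h^4\lesssim \frac{j^3|A|^2}{m}\approx\frac{j^3n^2w^2}{b^2m^3}.$$
Combining this with (\ref{eq:h}) and $b\leq U$, we get
\begin{equation}\label{eq:alt}
n\lesssim jU^2\qquad\mbox{or}\qquad n^2m^3\lesssim j^3w^2U^6.
\end{equation}

It remains to substitute (\ref{eq:U}). Suppose first that $w^2\geq jn$, so that
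$U\lesssim1$. Since $m\lesssim w\lesssim n$, either alternative in
(\ref{eq:alt}) gives $m\lesssim j$, and hence (\ref{eq:goal2}).

Now suppose that $w^2<jn$, so that $U\lesssim j^2n^2/w^4$. The first alternative
gives $w^8\lesssim j^5n^3$, and since $j\leq n$,
$$m\lesssim w\lesssim n^{3/8}j^{5/8}\leq n^{2/5}j^{3/5}.$$
The second alternative gives
$$m^{25}\lesssim m^3w^{22}\lesssim j^{15}n^{10}.$$
So (\ref{eq:goal2}) holds in every case. Together with (\ref{eq:mw}), it yields
$(n/t)^{3/2}\lesssim n^{2/5}j^{3/5}$, that is,
$$t\gtrsim n^{11/15}j^{-2/5}.$$
Theorem~\ref{thm:main} is proved.\qed

\section{Proof of Theorem~\ref{thm:lines}\label{sec:lines}}

For $p\in P$, let $J(p)\geq 2$ be the largest number of points of $P$ on a line
through $p$. Let $P'$ consist of $\lceil n/2\rceil$ points with the smallest
values of $J$, and let $j$ be the maximum of $J$ on $P'$. At least half of the
points of $P$ have $J(p)\geq j$.

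No line contains more than $\min(j,|P'|)$ points of $P'$. The distances of $P'$
are among those of $P$, so Theorem~\ref{thm:main} applied to $P'$ gives
$$Kn^{2/3}\gtrsim n^{11/15}j^{-2/5}.$$
Hence $j\gtrsim n^{1/6}K^{-5/2}$, as claimed.\qed

\end{document}
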